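\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[A short proof of the Erd\H{o}s--Fuchs theorem for $k$-fold sums]
{A short proof of the optimal Erd\H{o}s--Fuchs theorem for $k$-fold sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yan recently proved that the number of $k$-tuples from a set $A$ of
nonnegative integers with sum at most $x$ cannot be
$cx+o(x^{(1-1/k)^2})$ with $c>0$, and gave a matching weighted mean-square
bound. We give a short new proof of both results, valid for multisets of
nonnegative real numbers. By Plancherel's theorem and the AM--GM
inequality, if the counting function is nearly linear, then so is
$\sum_{a\le x}(x-a)^{1-1/k}$. But this sum is strictly concave on every
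gap of $A$.
\end{abstract}
\maketitle

\section{Introduction}

Fix an integer $k\ge2$ and put
\[
 \alpha=1-\frac1k,\qquad
 r_k(A,x)=\#\{(a_1,\dots,a_k)\in A^k:\ a_1+\dots+a_k\le x\}.
\]
Implied constants depend only on $k$ unless indicated otherwise.

\subsection*{Known results}
Let $A$ be a set of nonnegative integers and let $c>0$. Erd\H{o}s and
Fuchs \cite{EF} proved that $r_2(A,x)-cx$ is not
$o(x^{1/4}(\log x)^{-1/2})$. Jurkat (unpublished) and Montgomery and
Vaughan \cite{MV} removed the logarithm. Tang \cite{Tang} showed that
$r_k(A,x)-cx$ is not $o(x^{1/4})$ for any $k$, and Chen and Tang
\cite{CT11,CT12} gave quantitative and mean-square versions.

The best known result is due to Yan \cite[Theorems 1.1 and 1.2]{Yan}: the
error $r_k(A,x)-cx$ is not $o(x^{\alpha^2})$, and
\[
 \int_0^\infty\bigl(r_k(A,x)-cx\bigr)^2e^{-x/N}\,dx
 \gg_{k,c}N^{1+2\alpha^2}
\]
for all large $N$. A construction of Guo and Yan \cite{GY} shows that the
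exponent $\alpha^2$ is optimal for $k\ge3$. For $k=2$, Yang and Zhao
\cite{YZ} constructed a set with error $O(x^{1/4}\sqrt{\log x})$. To our
knowledge, the proof in \cite{Yan} is the only previous one that reaches
the exponent $\alpha^2$ for $k\ge3$.

\subsection*{What is new}
Our contribution is a different and simpler proof of Yan's two theorems.
At no extra cost it allows real and repeated elements, and it gives the
dependence on $c$ and an explicit range of $N$.

\begin{theorem}
Let $A$ be a multiset of nonnegative real numbers with finitely many
elements in each bounded interval. If $c,N>0$ and $cN\ge1$, then
\begin{equation}\label{main}
 \int_0^\infty\bigl(r_k(A,x)-cx\bigr)^2e^{-x/N}\,dx\gg N(cN)^{2\alpha^2}.
\end{equation}
In particular, $r_k(A,x)=cx+o\bigl(x^{(1-1/k)^2}\bigr)$ is impossible for
every $c>0$.
\end{theorem}

Here and below, elements and tuples are counted with multiplicity.

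The idea is to pass from $r_k(A,x)$ to the Riesz mean
$\sum_{a\le x}(x-a)^\alpha$. Lemma~\ref{transfer} says that, after
normalization, the Riesz mean is at least as close to linear as
$r_k(A,x)$ is. Lemma~\ref{gaps} rests on the fact that the Riesz mean
departs from every line by $\gg h^\alpha$ on a gap of length $h$. If
$r_k(A,x)$ has order $x$, then the gaps of $A$ up to $N$ have average
length about $N^\alpha$. This explains the exponent $\alpha^2$.

\section{The proof}

For real functions on $[0,\infty)$ write
\[
 \langle f,g\rangle=\int_0^\infty f(x)g(x)e^{-x}\,dx,\qquad
 \|f\|^2=\langle f,f\rangle,\qquad
 \hat f(s)=\int_0^\infty f(x)e^{-sx}\,dx,
\]
and let $\ell(x)=x$. If $f$ grows at most polynomially, then
\begin{equation}\label{basic}
 \|f\|^2=\frac1{2\pi}\int_{-\infty}^{\infty}
   \bigl|\hat f(\tfrac12+it)\bigr|^2\,dt,\qquad
 \langle f,1\rangle=\hat f(1),\qquad
 \langle f,\ell\rangle=-\hat f\,'(1).
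\end{equation}
The first formula is Plancherel's theorem for $f(x)e^{-x/2}$, and the other
two follow from the definitions.

In the two lemmas, $A$ is finite and nonempty. Put
$F(s)=\sum_{a\in A}e^{-as}$, $M=F(1)$, and
\[
 u(x)=\frac{r_k(A,x)}{M^k},\qquad
 v(x)=\frac1{M\,\Gamma(1+\alpha)}\sum_{a\in A,\ a\le x}(x-a)^\alpha .
\]

\begin{lemma}\label{transfer}
We have $k\|v-\ell\|^2\le\|u-\ell\|^2$.
\end{lemma}

\begin{proof}
For $\operatorname{Re}s>0$ and $\beta\ge0$ we have
$\int_b^\infty(x-b)^\beta e^{-sx}\,dx=\Gamma(1+\beta)e^{-bs}s^{-1-\beta}$.
Hence
\begin{equation}\label{transforms}
 \hat u(s)=\frac{F(s)^k}{M^k s},\qquad
 \hat v(s)=\frac{F(s)}{M s^{2-1/k}},\qquad
 \hat\ell(s)=\frac1{s^2},
\end{equation}
and so
\begin{equation}\label{key}
 \hat v^{\,k}=\hat u\,\hat\ell^{\,k-1}.
\end{equation}
By \eqref{key} and the AM--GM inequality,
$k|\hat v|^2\le|\hat u|^2+(k-1)|\hat\ell|^2$. Integrating over the line
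$\operatorname{Re}s=\frac12$ and using \eqref{basic}, we get
\begin{equation}\label{quadratic}
 k\|v\|^2\le\|u\|^2+(k-1)\|\ell\|^2.
\end{equation}
All three transforms equal $1$ at $s=1$. Differentiating \eqref{key} there
gives $k\hat v'(1)=\hat u'(1)+(k-1)\hat\ell'(1)$, that is,
\begin{equation}\label{linear}
 k\langle v,\ell\rangle=\langle u,\ell\rangle+(k-1)\|\ell\|^2.
\end{equation}
Now subtract twice \eqref{linear} from \eqref{quadratic}, and add
$k\|\ell\|^2$ to both sides.
\end{proof}

\begin{lemma}\label{gaps}
If $M\ge\frac12$, then $\|v-\ell\|\gg M^{-1-\alpha}$.
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, it suffices to show that
$\int_0^2|v-\ell|\,dx\gg M^{-1-\alpha}$. If $\min A>1$, this is clear,
because $v=0$ on $[0,1]$. Otherwise the elements of $A$ cut $[\min A,2]$
into $n$ intervals of total length at least $1$, where
\[
 n\le\#\{a\in A:a<2\}\le e^2M.
\]

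Let $[b,b+3h]$ be one of these intervals, so that $b\in A$. Put
$q=M\,\Gamma(1+\alpha)(v-\ell)$. On this interval,
\[
 q(x)=\sum_{a\in A,\ a\le b}(x-a)^\alpha-M\,\Gamma(1+\alpha)\,x,
\]
which is $(x-b)^\alpha$ plus a concave function. So for $0\le y\le h$,
\[
 2q(b+y+h)-q(b+y)-q(b+y+2h)\ge 2(y+h)^\alpha-y^\alpha-(y+2h)^\alpha .
\]
Integrating over $0\le y\le h$ gives
\[
 2\int_b^{b+3h}|q|\,dx\ge\kappa h^{1+\alpha},\qquad
 \kappa=\int_0^1\bigl(2(y+1)^\alpha-y^\alpha-(y+2)^\alpha\bigr)\,dy,
\]
and $\kappa>0$ because $y^\alpha$ is strictly concave. The average of $h$
over the $n$ intervals is at least $1/(3n)$. Summing over the intervals and
using the convexity of $h^{1+\alpha}$, we obtain
\[
 2\int_0^2|q|\,dx\ge\kappa\,n\,(3n)^{-1-\alpha}\gg M^{-\alpha}.
\]
Dividing by $M\,\Gamma(1+\alpha)$ completes the proof.
\end{proof}

\begin{proof}[Proof of the Theorem]
The substitution $x\mapsto Nx$ replaces $(A,c,N)$ by $(A/N,cN,1)$. So,
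writing $r=r_k(A,\cdot)$, we must show that
\[
 E:=\|r-c\ell\|\gg c^{\alpha^2}\qquad\text{for }c\ge1.
\]
This is trivial if $A$ is empty or $\|r\|=\infty$. If $\|r\|<\infty$, then
$r_k(A\cap[0,Y],\cdot)\to r$ in norm as $Y\to\infty$, by dominated
convergence. We may therefore assume that $A$ is finite and nonempty. We
may also assume that $E\le c/2$, since $c\ge c^{\alpha^2}$.

By \eqref{basic}, \eqref{transforms} and the Cauchy--Schwarz inequality,
\[
 |M^k-c|=|\langle r-c\ell,1\rangle|\le E.
\]
Thus $M^k\ge c/2$, and in particular $M\ge\frac12$. Since
$\|\ell\|=\sqrt2$, the triangle inequality and the two lemmas give
\[
 (1+\sqrt2)E\ge\|r-M^k\ell\|=M^k\|u-\ell\|\ge M^k\|v-\ell\|
 \gg M^{k-1-\alpha}=(M^k)^{\alpha^2}\gg c^{\alpha^2}.
\]
This proves \eqref{main}.

Finally, suppose that $r_k(A,x)-cx=o(x^{\alpha^2})$ for some $A$ and some
$c>0$. For each $\delta>0$ there is then a constant $K$ with
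$(r_k(A,x)-cx)^2\le K+\delta(cx)^{2\alpha^2}$ for all $x\ge0$. So the
integral in \eqref{main} is at most
$KN+\delta\,\Gamma(1+2\alpha^2)N(cN)^{2\alpha^2}$. For small $\delta$ and
large $N$, this contradicts \eqref{main}.
\end{proof}

\section{The unweighted mean square}

For completeness we also deduce \cite[Corollary 1.3]{Yan}. The truncation
argument is Yan's. It is slightly shorter here because the Theorem applies
to finite sets.

\begin{corollary}
For $A$ as in the Theorem, $c>0$, and $X\ge X_0(k,c)$,
\[
 \int_0^X\bigl(r_k(A,x)-cx\bigr)^2\,dx\gg_{k,c}(X/\log X)^{1+2\alpha^2}.
\]
\end{corollary}

\begin{proof}
If $r_k(A,X/2)>2cX$, then the integrand is at least $c^2X^2$ on $[X/2,X]$,
and we are done. Otherwise put $Y=X/(2k)$, $B=A\cap[0,Y]$ and
$N=Y/(3\log X)$. Then $r_k(B,x)=r_k(A,x)$ for $x\le Y$, and
$r_k(B,x)\le r_k(A,X/2)\le2cX$ for all $x$. Apply \eqref{main} to $B$. The
range $x>Y$ contributes $\ll_c X^2Ne^{-Y/N}\ll1$, so the range $x\le Y$
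contributes $\gg_{k,c}N^{1+2\alpha^2}$.
\end{proof}

As Yan observed, for $k\ge3$ this implies the lower bound of order
$X^{3/2}$ conjectured by Chen and Tang \cite{CT12}. We do not settle the
case $k=2$ of that conjecture.

\section{Comparison with earlier work}

Yan's proof estimates, from above and from below, the mean square over a
short arc of the difference between the values of $\sum_{a\in A}z^a$ on two
circles. The upper bound differentiates the generating-function identity
along radii and divides by the $(k-1)$st power of the series. As the series
may vanish, this requires a case distinction according to the size of the
error term, and a majorant for that term along each radius. The lower bound
uses the Fej\'er kernel and asymptotics at three real points. The length of
the arc is then chosen to balance the two bounds.

The proof above needs none of these steps. Its only Fourier analysis is
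Plancherel's theorem on one full line. The zeros of $F$ play no role, since
only roots of absolute values are taken. The main terms cancel exactly, by
\eqref{linear}, and there is no auxiliary parameter to choose. The case
$k=2$ is a proof of the Jurkat--Montgomery--Vaughan theorem.

The use of generating functions and Parseval's identity in this problem
goes back to Erd\H{o}s and Fuchs \cite{EF}. The weighted formulation is
taken from \cite{Yan}, where the Cauchy--Schwarz inequality is also used to
find the size of the generating function at a real point. The sum
$\sum_{a\le x}(x-a)^{1-1/k}$ appears as the first-order term in the random
constructions of \cite{GY} and, for $k=2$, of \cite{YZ}.
Lemma~\ref{transfer} shows that it bounds the error from below for every
set $A$.

\end{document}
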